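\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\uep{u^\varepsilon}
\def\fep{f^\varepsilon}
\def\HH{\mathcal H^{N-1}}
\def\one{\mathbf 1}
\def\Gr{\Gamma_{\rm reg}}
\def\Gw{\Gamma_{\rm w}}
\def\Gd{\Gamma_{\rm deg}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Limits of a singular perturbation problem]{The structure of arbitrary limits of an inhomogeneous singular perturbation problem for the $p(x)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the free boundary of an arbitrary limit $u$, as $\ep\to0$, of uniformly bounded nonnegative solutions of
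$$\Delta_{p_\ep(x)}\uep=\beta_\ep(\uep)+\fep .$$
Lederman and Wolanski showed that $u$ is a weak solution of a Bernoulli problem with slope $\lambda^*(x)$ if it is uniformly nondegenerate and its zero set satisfies a thickness condition. We assume neither. We prove that $\HH$-almost every free boundary point is either a regular point, near which the free boundary is $C^{1,\gamma}$ and $|\nabla u|=\lambda^*$ on it, or a point where $u$ is asymptotic to a symmetric wedge of slope at most $\lambda^*$, or a point where $u$ vanishes faster than linearly. The first two classes are rectifiable, and we compute $\Delta_{p(x)}u$ on them. The third carries no mass in open sets where $p(x)\ge N$. It follows that $u$ is a weak solution if and only if it is locally uniformly nondegenerate. No monotonicity formula is used.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of flames with high activation energy one meets equations $\mathcal L\uep=\beta_\ep(\uep)$ whose reaction term $\beta_\ep(s)=\frac1\ep\beta(\frac s\ep)$ concentrates at $s=0$. Their solutions are expected to approach solutions of a Bernoulli free boundary problem. Uniform estimates and the passage to the limit go back to Berestycki, Caffarelli and Nirenberg \cite{BCN} and, for the heat operator, to Caffarelli and V\'azquez \cite{CV}; see \cite{CLW} for two phases. A forcing term was added in \cite{LW1}, and the $p$-Laplacian was treated in \cite{DPS,K}.

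Since $\uep$ need not minimize an energy, the limit may be positive on both sides of its free boundary, and it may grow less than linearly away from it. For $\Delta\uep=\beta_\ep(\uep)$ these phenomena are well understood. Weiss \cite{We} split the measure $\Delta u$ into a regular part, a part carried by a rectifiable set of wedge points, and a remainder carried by the degenerate points. Kriventsov and Weiss \cite{KW} proved that the remainder vanishes and that the whole free boundary is rectifiable, with locally finite $\HH$ measure. Both works rest on monotonicity formulas for the Laplacian.

\medskip

Here we consider, in a domain $\Omega\subset\R^N$, the problem
\begin{equation}\tag{$P_\ep(\fep,p_\ep)$}
\Delta_{p_\ep(x)}\uep:=\dv\big(|\nabla\uep|^{p_\ep(x)-2}\nabla\uep\big)=\beta_\ep(\uep)+\fep,\qquad\uep\ge0 .
\end{equation}
Lederman and Wolanski \cite{LW2} obtained uniform Lipschitz bounds for it. Their main theorem says that a limit $u$ is a weak solution of
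\begin{equation}\tag{$P(f,p,\lambda^*)$}
\begin{cases}\Delta_{p(x)}u=f&\text{in }\{u>0\},\\
u=0,\ |\nabla u|=\lambda^*(x)&\text{on }\Gamma:=\Omega\cap\partial\{u>0\},\end{cases}
\end{equation}
where $\lambda^*(x)=\big(\frac{p(x)}{p(x)-1}M\big)^{1/p(x)}$ and $M=\int\beta$, under two hypotheses on $u$ itself. The first is uniform nondegeneracy. The second requires that, at points of $\Gamma$ touched by a ball contained in $\{u>0\}$, the zero set have uniformly positive density (condition (D)) or contain a transversal segment (condition (L)). These hypotheses hold for limits of minimizers \cite{LW4}, but not in general. Flat free boundaries of $P(f,p,\lambda^*)$ are known to be regular for weak solutions \cite{LW3} and for viscosity solutions \cite{FL}. A general limit belongs to neither class.

\medskip

In this paper we keep the assumptions of \cite{LW2} on the data and make none on the limit. Let $\Gr$, $\Gw$ and $\Gd$ be the sets of points $x_0\in\Gamma$ at which, respectively,
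\begin{align*}
u(x)&=\lambda^*(x_0)\langle x-x_0,\nu\rangle^++o(|x-x_0|),\\
u(x)&=\theta(x_0)\,|\langle x-x_0,\nu\rangle|+o(|x-x_0|),\\
u(x)&=o(|x-x_0|),
\end{align*}
for some unit vector $\nu$ and some $\theta(x_0)>0$. Our main result, Theorem \ref{main}, says that these three sets cover $\HH$-almost all of $\Gamma$. The set $\Gr$ is a $C^{1,\gamma}$ hypersurface, open in $\Gamma$. The set $\Gw$ is rectifiable and $\theta\le\lambda^*$ on it. Moreover,
\begin{equation}\label{repr}
\Delta_{p(x)}u=f\one_{\{u>0\}}+(\lambda^*)^{p-1}\HH\lfloor\Gr+2\theta^{p-1}\HH\lfloor\Gw+\mu_0,
\end{equation}
where $\mu_0\ge0$ is carried by $\Gd$ and vanishes on sets of $\sigma$-finite $\HH$ measure. In open sets where $p(x)\ge N$ we prove that $\mu_0=0$. As a consequence, conditions (D) and (L) can be deleted from the theorem of \cite{LW2}, and the remaining hypothesis is necessary (Theorem \ref{weak}).

This extends the elliptic case of the theorem of Weiss to all Lipschitz exponents and all bounded forcing terms. To our knowledge it is new already for constant $p\ne2$ and $\fep\equiv0$. For $p_\ep\equiv2$ and $\fep\equiv0$ the results of \cite{KW} are stronger. Their bound on $\HH(\Gamma)$ is false with a forcing term (Remark \ref{examples}). We do not know whether $\mu_0$ always vanishes where $p(x)<N$.

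\medskip

The main step is the rectifiability of $\Gamma\setminus\Gd$. We prove it for every nonnegative Lipschitz function that solves $\Delta_{p(x)}u=f$ in $\{u>0\}$. For the Laplacian, results of this kind come from the theory of Riesz transforms \cite{NTV,AHM}. For the $p$-Laplacian they were obtained on Ahlfors regular boundaries by Lewis and Vogel \cite{LV} and by Hofmann, Le, Martell and Nystr\"om \cite{HLMN}. From \cite{LV,HLMN} we take the idea of estimating $\int u|D^2u|^2$. To do without lower density bounds, we combine it with a stopping time argument, modelled on the control of nontangential maximal functions by square functions \cite{DJK}.

We borrow several other ideas. As in \cite{We}, we follow the limit of $\int_0^{\uep}\beta_\ep$ together with $u$. Barriers made from one-dimensional profiles are classical for this problem \cite{BCN}. The improvement of flatness follows De Silva \cite{DS}, with the half-relaxed limits of \cite{BP} in place of her Harnack inequality. The result for $p(x)\ge N$ adapts the fact that $\log|\nabla u|$ is a subsolution of the linearized $p$-Laplace equation when $p\ge N$. This fact was used in \cite{LNV,ALV} to extend to $p$-harmonic measure a theorem of Wolff \cite{Wo}. According to \cite{KW}, Jerison and Weiss had applied Wolff's theorem to get $\mu_0=0$ for $N=p=2$ without forcing.

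\medskip

The paper is organized as follows. In Section 2 we pass to the limit, and in Section 3 we study blow-ups. Section 4 contains the free boundary condition at touching points and the sharp gradient bound. Sections 5, 6 and 7 deal with regular points, rectifiability and degenerate points. The main theorems are proved in Section 8. The results we quote are stated in an appendix.

\subsection{Assumptions}
Throughout, $N\ge2$, and
$$1<p_{\min}\le p_\ep\le p_{\max}<\infty,\quad\|\nabla p_\ep\|_\infty\le L,\quad\|\uep\|_\infty\le L_1,\quad\|\fep\|_\infty\le L_2 .$$
The function $\beta$ is Lipschitz, positive in $(0,1)$ and zero elsewhere, with integral $M$.

\subsection{Definition of limit function}
Equations are understood in the weak sense. We call $u$ a \emph{limit function} if, along a sequence $\ep\to0$, solutions $\uep$ of $P_\ep(\fep,p_\ep)$ converge to $u$ locally uniformly, while $p_\ep\to p$ locally uniformly and $\fep\rightharpoonup f$ weakly-$*$ in $L^\infty$. By Theorem \ref{known}, every sequence $\ep\to0$ has such a subsequence. From now on $u$ is a fixed limit function.

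\subsection{Notation}
All arguments are local. Constants $c,C$ may depend on the data and on the compact subset of $\Omega$ in which we work.
\begin{itemize}
\item $x=(x',x_N)$; $B_r(x)$ and $B'_r(x')$ are balls in $\R^N$ and $\R^{N-1}$.
\item $\one_S$ is the characteristic function of $S$, and $s^\pm=\max(\pm s,0)$.
\item $A=|\nabla u|^{p(x)-2}\nabla u$.
\item $\mathcal B(s)=\int_0^s\beta$ and $\mathcal B_\ep(s)=\mathcal B(s/\ep)$.
\item $\zeta(s)=\min\{(s-1)^+,1\}$ and $m_t(s)=\int_0^s\zeta(\tau/t)\,d\tau$.
\item $\mu=\Delta_{p(x)}u-f\one_{\{u>0\}}$ and $\mu_t=t^{-1}|\nabla u|^{p}\one_{\{t<u<2t\}}\,dx$.
\end{itemize}

\section{Passage to the limit}

We begin with some properties of the limit, most of which are close to those in \cite[Sections 3 and 4]{LW2}.

\begin{lemm}\label{limit}
\begin{enumerate}
\item $\mu$ is a nonnegative Radon measure supported on $\Gamma$, and $\mu_t\rightharpoonup\mu$ as $t\to0$. Locally, $\mu(B_r(x))\le Cr^{N-1}$, and hence $\mu\le C\HH$.
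\item $\nabla\uep\to\nabla u$ in $L^s_{\rm loc}(\Omega)$ for every $s<\infty$.
\item For a subsequence, $\mathcal B_\ep(\uep)\to\chi$ in $L^1_{\rm loc}(\Omega)$. Here $\chi\in\{0,M\}$ a.e., $\chi=M$ a.e. in $\{u>0\}$, and $|D\chi|\le C\mu$ locally.
\item The matrix $T=A\otimes\nabla u-\big(\frac1p|\nabla u|^p+\chi\big)I$ satisfies $\dv T\in L^\infty_{\rm loc}(\Omega)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Testing the equation for $u$ with $\zeta(u/t)\varphi$, where $\varphi\in C_0^\infty(\Omega)$, gives
$$\int\varphi\,d\mu_t=-\int\zeta(u/t)(A\cdot\nabla\varphi+f\varphi)\longrightarrow-\int A\cdot\nabla\varphi-\int_{\{u>0\}}f\varphi=\langle\mu,\varphi\rangle .$$
The growth bound follows by taking for $\varphi$ a cutoff function of $B_r(x)$.

(2) By Theorem \ref{fan} the gradients converge locally uniformly in $\{u>0\}$. Testing $P_\ep(\fep,p_\ep)$ with $\varphi\min(\uep,\delta)$, $\varphi\ge0$, and using $\beta_\ep\ge0$, we get
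$\int_{\{\uep<\delta\}}|\nabla\uep|^{p_\ep}\varphi\le C\delta$.
Thus $\nabla\uep\to0=\nabla u$ locally in measure on $\{u=0\}$. The gradients are locally bounded, so (2) follows.

(3) By (2), $\beta_\ep(\uep)\rightharpoonup\Delta_{p(x)}u-f=\mu-f\one_{\{u=0\}}$ as measures. Since $|\nabla\mathcal B_\ep(\uep)|\le C\beta_\ep(\uep)$, a subsequence of $\mathcal B_\ep(\uep)$ converges to some $\chi\in BV_{\rm loc}$ with $|D\chi|\le C(\mu+dx)$. Clearly $\chi=M$ in $\{u>0\}$. The $L^1_{\rm loc}$ bound on $\beta_\ep(\uep)$ shows that $\{\delta<\uep/\ep<1-\delta\}$ has locally measure at most $C_\delta\ep$. So $\chi\in\{0,M\}$ a.e. Then $D\chi$ is singular with respect to $dx$, and therefore $|D\chi|\le C\mu$.

(4) Pass to the limit in \eqref{inner}, using (2) and (3).
\end{proof}

Let $E$ be the support of $\chi$ in $\Omega$. It is relatively closed and contains $\{u>0\}\cup\Gamma$. Although $u$ may degenerate, $E$ does not.

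\begin{lemm}\label{density}
For each compact $K\subset\Omega$ there are $c,r_0>0$ such that $|\{\chi=M\}\cap B_r(x)|\ge cr^N$ for $x\in E\cap K$ and $r\le r_0$.
\end{lemm}

\begin{proof}
Let $V(r)=|\{\chi=M\}\cap B_r(x)|$, which is positive for $r>0$. Since $|A|\le C\one_{\{\chi=M\}}$ a.e., radial test functions give $\mu(B_r(x))\le CV'(r)+L_2V(r)$ for a.e. $r$. By the isoperimetric inequality and Lemma \ref{limit}(3),
$$V^{\frac{N-1}N}\le C\big(|D\chi|(B_r(x))+V'\big)\le CV'+CrV^{\frac{N-1}N}.$$
For small $r$ this gives $(V^{1/N})'\ge c$.
\end{proof}

\section{Basic limits}

Let $x_k\to x_0\in\Omega$ and $r_k\to0$, with $u(x_k)/r_k$ bounded. We call $u_k(x)=u(x_k+r_kx)/r_k$ a \emph{blow-up sequence at $x_0$}, and we say that it is \emph{centered} if $x_k=x_0$. We write $p_k,\chi_k,\lambda_k^*$ for $p,\chi,\lambda^*$ evaluated at $x_k+r_kx$, and
$$f_k(x)=r_kf(x_k+r_kx),\quad E_k=\frac{E-x_k}{r_k},\quad\mu^k=\frac{\mu(x_k+r_k\,\cdot)}{r_k^{N-1}},\quad p_0=p(x_0).$$
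Then $\Delta_{p_k(x)}u_k=f_k\one_{\{u_k>0\}}+\mu^k$ and $\|f_k\|_\infty+\|\nabla p_k\|_\infty\le Cr_k$.

\begin{lemm}\label{blow}
For a subsequence, $u_k\to U$ locally uniformly in $\R^N$ and in $C^1_{\rm loc}(\{U>0\})$, and $\chi_k\to\chi_0$ in $L^1_{\rm loc}(\R^N)$. Moreover:
\begin{enumerate}
\item $U$ is Lipschitz, $\Delta_{p_0}U=0$ in $\{U>0\}$, and $\mu^k\rightharpoonup\Delta_{p_0}U$.
\item $\chi_0\in\{0,M\}$ a.e., and $\chi_0=M$ a.e. in $\{U>0\}$.
\item The matrix $T_0$, formed like $T$ from $U,\chi_0,p_0$, is divergence free.
\item If $z$ is a limit point of a sequence $z_k\in E_k$, then $z\in\supp\chi_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
Compactness follows from the Lipschitz bound, Theorem \ref{fan} and the bound $|D\chi|(B_r)\le Cr^{N-1}$. The proof of Lemma \ref{limit}(2), with $\mu^k$ in place of $\beta_\ep(\uep)$, shows that $\nabla u_k\to\nabla U$ in every $L^s_{\rm loc}$. Now pass to the limit in the rescaled forms of Lemmas \ref{limit} and \ref{density}.
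\end{proof}

We call $U$, or the pair $(U,\chi_0)$, a \emph{blow-up limit}. By a diagonal argument, a blow-up at the origin of a centered blow-up limit is again a centered blow-up limit of $(u,\chi)$ at $x_0$.

\begin{prop}\label{planes}
Let $(U,\chi_0)$ be a blow-up limit at $x_0$ with $U=\alpha x_N^++\bar\alpha x_N^-$. Then $\chi_0$ equals a constant $\chi^\pm$ in $\{\pm x_N>0\}$, and
\begin{equation}\label{jump}
\tfrac{p_0-1}{p_0}\,(\alpha^{p_0}-\bar\alpha^{p_0})=\chi^+-\chi^-.
\end{equation}
In particular, if $\alpha,\bar\alpha>0$ then $\alpha=\bar\alpha$. If $\alpha>0=\bar\alpha$, then $\chi^-=0$ and $\alpha=\lambda^*(x_0)$.
\end{prop}

\begin{proof}
In each half-space, $\dv T_0=0$ reads $\nabla\chi_0=0$. Across $\{x_N=0\}$ it says that $\langle T_0e_N,e_N\rangle$ does not jump, which is \eqref{jump}. The rest follows from Lemma \ref{blow}(2).
\end{proof}

\begin{lemm}\label{mass}
Given a compact $K\subset\Omega$ and $\delta>0$, there are $c,r_0,R>0$ such that $\mu(B_{Rr}(x))\ge cr^{N-1}$ whenever $x\in K$, $r\le r_0$ and one of the following holds:
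\begin{enumerate}
\item[(a)] $u(x)=0$ and $\sup_{B_r(x)}u\ge\delta r$;
\item[(b)] $r\le u(x)\le2r$ and $|\nabla u(x)|\ge\delta$.
\end{enumerate}
\end{lemm}

\begin{proof}
Otherwise, take counterexamples with $c=r_0=1/k$ and $R=k$. They yield a blow-up limit $U\ge0$ with $\Delta_{p_0}U=0$ in $\R^N$. By Harnack's inequality $U$ is constant. This is incompatible with both (a) and (b).
\end{proof}

\begin{rema}\label{half}
Suppose that $U$ agrees with a nonconstant affine function $l$ on a component $\mathcal U$ of $\{U>0\}$. Then $\mathcal U\subset\{l>0\}$ and $\partial\mathcal U\subset\{l=0\}$, so $\mathcal U$ is the half-space $\{l>0\}$.
\end{rema}

\section{Asymptotic behavior of limit functions}

In this section we show that the pair $(u,E)$ satisfies the free boundary condition at touching points, and we deduce the sharp gradient bound.

\begin{prop}\label{below}
Let $u(x_0)=0$ and $\varphi\in C^2$. If $u-\varphi$ has a local minimum at $x_0$, then $|\nabla\varphi(x_0)|\le\lambda^*(x_0)$.
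\end{prop}

\begin{proof}
We may take $x_0=0$, $\varphi(0)=0$ and $\nabla\varphi(0)=\lambda e_N$. Suppose that $\lambda>\lambda_0:=\lambda^*(0)$, and fix $\lambda_0<\lambda_1<\lambda_2<\lambda$. Define $b\in(0,1)$ by $b^{p_0}=1-(\lambda_0/\lambda_1)^{p_0}$, and let $\Psi$ solve
$$\Psi'=\Big(b^{p_0}+\frac{p_0\,\mathcal B(\Psi)}{(p_0-1)\lambda_1^{p_0}}\Big)^{1/p_0},\qquad\Psi(1)=1 .$$
Then $\Psi\in C^2(\R)$, $b\le\Psi'\le1$, $\Psi(s)=s$ for $s\ge1$, and
\begin{equation}\label{ode}
(p_0-1)\lambda_1^{p_0}(\Psi')^{p_0-2}\Psi''=\beta(\Psi).
\end{equation}
Put $\Psi_\ep(s)=\ep\Psi(s/\ep)$, so that $|\Psi_\ep^{-1}(s)-s|\le C\ep$ for $s\ge0$.

Choose $K$ with $\varphi\ge\lambda x_N-(K-1)|x|^2$ near $0$ and $K\ge1$, and let
$$\psi=\lambda_2x_N-K|x'|^2+K'x_N^2 .$$
For any $K'>0$, the function $u-\psi$ has a strict local minimum at $0$. Indeed, use $u\ge\varphi$ where $x_N\ge0$, and $u\ge0$ where $x_N<0$. Hence $\Psi_\ep^{-1}(\uep)-\psi$ has a local minimum, of value $t_\ep$, at a point $x_\ep\to0$. So $w=\Psi_\ep(\psi+t_\ep)$ touches $\uep$ from below at $x_\ep$. With $\Psi',\Psi''$ evaluated at $(\psi+t_\ep)/\ep$,
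\begin{align*}
\Delta_{p_\ep(x)}w={}&\tfrac1\ep(p_\ep-1)|\nabla\psi|^{p_\ep}(\Psi')^{p_\ep-2}\Psi''\\
&+(\Psi')^{p_\ep-1}\big(\Delta_{p_\ep(x)}\psi+\log\Psi'\,|\nabla\psi|^{p_\ep-2}\nabla\psi\cdot\nabla p_\ep\big).
\end{align*}
Since $\Psi'\in[b,1]$, by \eqref{nondiv} we can fix $K'$ so large that the second line is at least $L_2+2$ a.e. in a neighborhood of $0$ independent of $\ep$. By \eqref{ode} and $\lambda_2>\lambda_1$, the first line is at least $\beta_\ep(w)$ in such a neighborhood, for small $\ep$. The continuous function $\beta_\ep(w)-\beta_\ep(\uep)$ vanishes at $x_\ep$. Therefore $\Delta_{p_\ep(x)}w\ge\Delta_{p_\ep(x)}\uep+1$ near $x_\ep$, which contradicts Lemma \ref{touch}.
\end{proof}

\begin{prop}\label{above}
Let $x_0\in E$, $u(x_0)=0$, and let $\varphi\in C^1$ with $\nabla\varphi(x_0)\ne0$. If the restriction of $u-\varphi$ to $E$ has a local maximum at $x_0$, then $|\nabla\varphi(x_0)|\ge\lambda^*(x_0)$.
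\end{prop}

\begin{proof}
Let $\varphi(x_0)=0$ and $\nabla\varphi(x_0)=\lambda e_N$, $\lambda>0$. Near $x_0$ we have $E\subset\{\varphi\ge0\}$ and $u\le\varphi^+$. So every centered blow-up limit satisfies $U\le\lambda x_N^+$ and $\chi_0=0$ in $\{x_N<0\}$. Also $\chi_0\not\equiv0$, by Lemma \ref{blow}(4). By Lemma \ref{develop} and a second blow-up, one such limit is $U=\alpha x_N^+$ with $0\le\alpha\le\lambda$. For this limit $\chi^-=0$ and $\chi^+=M$, and \eqref{jump} gives $\alpha=\lambda^*(x_0)$.
\end{proof}

The next bound was proved in \cite[Theorem 5.1]{LW2} under (D) or (L). The first paragraph of the proof follows that paper and \cite{AC}.

\begin{theo}\label{grad}
For every $x_0\in\Gamma$,
$$\alpha:=\limsup_{x\to x_0,\ u(x)>0}|\nabla u(x)|\le\lambda^*(x_0).$$
\end{theo}

\begin{proof}
Suppose that $\alpha>\lambda^*(x_0)$. Take $z_k\to x_0$ with $u(z_k)>0$ and $|\nabla u(z_k)|\to\alpha$. Let $x_k$ be a zero of $u$ nearest to $z_k$, and $r_k=|z_k-x_k|$. We may assume that $u_k\to U$ and $(z_k-x_k)/r_k\to z$. Then $|\nabla U|\le\alpha$ a.e. By Theorem \ref{fan}, $u_k\to U$ in $C^1$ near $z$. So, after a rotation, $\nabla U(z)=\alpha e_N$, and consequently $U(z)>0$. Near any point of $\{U>0\}$ where $\nabla U=\alpha e_N$, the function $U_{x_N}\le\alpha$ solves a uniformly elliptic linear equation, and so it is constant. Thus $\nabla U=\alpha e_N$ on a component of $\{U>0\}$. By Remark \ref{half}, after a shift of the centers $x_k$, we have $U(0)=0$ and $U\ge\alpha x_N^+$.

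Fix $\alpha'\in(\lambda^*(x_0),\alpha)$ and let $\varphi=\alpha'x_N+\tau(Kx_N^2-|x'|^2)$. For $K$ large and then $\tau>0$ small, we have $\Delta_{p_0}\varphi>0$ and $|\nabla\varphi|>\lambda^*(x_0)$ in $\overline{B_1}$, and $U-\varphi>0$ on $\partial B_1$. For large $k$, the minimum of $u_k-\varphi$ over $\overline{B_1}$ is then attained at an interior point. This contradicts Lemma \ref{touch} if $u_k>0$ there, and Proposition \ref{below} if $u_k=0$ there.
\end{proof}

\section{Regular points}

Our aim in this section is the following result.

\begin{theo}\label{regular}
Let $x_0\in\Gamma$, and suppose that one centered blow-up limit at $x_0$ is $\alpha\langle x,\nu\rangle^+$ with $\alpha>0$ and $|\nu|=1$. Then, near $x_0$, $\Gamma$ is a $C^{1,\gamma}$ graph, with $u>0$ on one side and $u=\chi=0$ on the other. From the positive side, $u$ is $C^1$ up to $\Gamma$ and $|\nabla u|=\lambda^*$ on $\Gamma$. Here $\gamma=\gamma(N,p_{\min},p_{\max})\in(0,1)$.
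\end{theo}

We say that $u$ is \emph{$\sigma$-flat in $B_r(y)$ in the direction $\nu$} if
\begin{align*}
u(x)&\ge\lambda^*(y)\big(\langle x-y,\nu\rangle-\sigma r\big)\quad\text{in }B_r(y),\\
u(x)&\le\lambda^*(y)\big(\langle x-y,\nu\rangle+\sigma r\big)\quad\text{in }B_r(y)\cap E.
\end{align*}

\begin{lemm}\label{improve}
There are $\rho\in(0,\frac14]$ and $C_0$, depending only on $N,p_{\min},p_{\max}$, and for each compact $K\subset\Omega$ there is $\sigma_0>0$, with the following property. Let $y\in K\cap E$, $u(y)=0$, $\sigma\le\sigma_0$ and $r\le\sigma^2$. If $u$ is $\sigma$-flat in $B_r(y)$ in a direction $\nu$, then it is $\frac\sigma2$-flat in $B_{\rho r}(y)$ in a direction $\nu'$ with $|\nu'-\nu|\le2C_0\sigma$.
\end{lemm}

\begin{proof}
The constants $\rho$ and $C_0$ are fixed in Step 3. Suppose that the statement fails for $x_k\to x_0$, $\sigma_k\to0$ and $r_k\le\sigma_k^2$. We rotate so that the directions are $e_N$. Put $\lambda_k=\lambda^*(x_k)$, $\lambda_0=\lambda^*(x_0)$ and
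$$w_k=\frac{u_k/\lambda_k-x_N}{\sigma_k}\quad\text{in }B_1 .$$
Then $w_k(0)=0$, $w_k\ge\max\{-1,-x_N/\sigma_k\}$ in $B_1$, and $w_k\le1$ in $E_k\cap B_1$. Within $B_1$ we have $\{x_N>\sigma_k\}\subset\{u_k>0\}\subset E_k\subset\{x_N\ge-\sigma_k\}$.

Step 1. On compact subsets of $B_1^+=B_1\cap\{x_N>0\}$ we have $\nabla u_k\to\lambda_0e_N$ uniformly, by Theorem \ref{fan}. Subtracting $\Delta_{p_k(x)}(\lambda_kx_N)=O(\sigma_k^2)$ from the equation for $u_k$, we see that $w_k$ solves there a uniformly elliptic linear equation in divergence form, with right hand side $O(\sigma_k)$. By the De Giorgi--Nash estimate, a subsequence converges locally uniformly in $B_1^+$. Along it define, for $x\in B_1$ with $x_N\ge0$,
$$\overline w(x)=\limsup_{k\to\infty,\ E_k\ni y\to x}w_k(y),\qquad\underline w(x)=\liminf_{k\to\infty,\ y\to x}w_k(y),$$
and extend both functions evenly in $x_N$. They are upper and lower semicontinuous, respectively. They satisfy $-1\le\underline w\le\overline w\le1$ and agree off $\{x_N=0\}$.

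Step 2. Let $\mathcal L_0=\Delta+(p_0-2)\partial_N^2$. We claim that $\mathcal L_0\overline w\ge0\ge\mathcal L_0\underline w$ in $B_1$ in the viscosity sense.

Suppose that $\overline w-P$ has a strict local maximum at $z$, where $P$ is a quadratic polynomial with $\mathcal L_0P<0$. By symmetry we may assume $z_N\ge0$. If $z_N>0$, let $t=0$. If $z_N=0$, replace $P$ by its even part in $x_N$, which preserves both properties, and fix a small $t>0$. Along a subsequence, the restriction of $w_k-P+tx_N$ to $E_k$ has a local maximum at a point $y_k$ in a small ball about $z$. The same is then true of $u_k-\varphi_k$, where
$$\varphi_k=\lambda_k\big(x_N+\sigma_k(P-tx_N)\big).$$
By \eqref{nondiv}, $\Delta_{p_k(x)}\varphi_k=\sigma_k(\lambda_0^{p_0-1}\mathcal L_0P+o(1))$, while $f_k=O(\sigma_k^2)$. So Lemma \ref{touch} forces $u_k(y_k)=0$. Then $(y_k)_N=O(\sigma_k)$, we are in the case $z_N=0$, and $\partial_NP(y_k)=O(\sigma_k)$. Hence
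$$|\nabla\varphi_k(y_k)|=\lambda_k(1-t\sigma_k)+O(\sigma_k^2),\qquad\lambda_k^*(y_k)=\lambda_k+O(\sigma_k^2).$$
This contradicts Proposition \ref{above}.

For $\underline w$ we reverse the signs of $\mathcal L_0P$ and $t$, and minimize over the whole ball. This is possible because $w_k\ge-x_N/\sigma_k$, so that points with $x_N<0$ do not compete in the limit. The values $w_k(y_k)$ are bounded, so $u_k(y_k)=0$ again implies $(y_k)_N=O(\sigma_k)$. The contradiction now comes from Proposition \ref{below}.

Step 3. A dilation in $x_N$ turns $\mathcal L_0$ into $\Delta$, and makes $\overline w$ subharmonic and $\underline w$ superharmonic. They agree a.e., so the mean value inequalities give $\overline w\le\underline w$. Thus $w:=\overline w=\underline w$ is an even solution of $\mathcal L_0w=0$ with $|w|\le1$ and $w(0)=0$. With $\xi=\nabla w(0)$ we have $\xi_N=0$, $|\xi|\le C_0$ and $|w-\langle\xi,x\rangle|\le C_0|x|^2$ in $B_{1/2}$, for some $C_0=C_0(N,p_{\min},p_{\max})\ge1$.

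Take $\rho=1/(8C_0)$. For large $k$ we get $w_k\ge\langle\xi,x\rangle-\rho/4$ in $B_\rho$, and $w_k\le\langle\xi,x\rangle+\rho/4$ in $B_\rho\cap E_k$. Since $|e_N+\sigma_k\xi|=1+O(\sigma_k^2)$, the conclusion of the lemma holds with $\nu'=(e_N+\sigma_k\xi)/|e_N+\sigma_k\xi|$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
By Proposition \ref{planes}, $\alpha=\lambda^*(x_0)$ and $\chi_0=0$ in $\{\langle x,\nu\rangle<0\}$. Fix a small $\sigma>0$. By Lemma \ref{blow}(4), $u$ is $\sigma$-flat in $B_r(x_0)$ for some arbitrarily small $r$. Let $\Gamma'=E\cap\{u=0\}$. If $r$ is small enough, $u$ is $5\sigma$-flat in $B_{r/2}(y)$ for each $y\in\Gamma'\cap B_{r/2}(x_0)$.

We iterate Lemma \ref{improve} at $y$; the condition on the radius persists because $\rho\le\frac14$. With $\rho^\gamma=\frac12$, we obtain a unit vector $\nu(y)$ such that $|\nu(y)-\nu|\le C\sigma$ and $u$ is $C\sigma(s/r)^\gamma$-flat in $B_s(y)$ in the direction $\nu(y)$, for all $s\le r/2$. Hence, for distinct $y,z\in\Gamma'\cap B_{r/8}(x_0)$,
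$$\frac{|\langle z-y,\nu(y)\rangle|}{|z-y|}+|\nu(z)-\nu(y)|\le C\sigma\Big(\frac{|z-y|}r\Big)^\gamma .$$
The complement of $\Gamma'$ is the disjoint union of the open sets $\{u>0\}$ and $\Omega\setminus E$. Every line parallel to $\nu$ and close to $x_0$ passes from one of these sets to the other. So, near $x_0$, $\Gamma'$ is a $C^{1,\gamma}$ graph that separates them, and $\Gamma'=\Gamma$.

Finally, let $u(x)>0$ and let $y\in\Gamma$ be nearest to $x$. Flatness in $B_{2|x-y|}(y)$ and Theorem \ref{fan} show that $\nabla u(x)-\lambda^*(y)\nu(y)\to0$ uniformly as $|x-y|\to0$.
\end{proof}

\section{Rectifiability of the nondegenerate set}

Let $\Sigma=\Gamma\setminus\Gd$. In this section we prove

\begin{theo}\label{rect}
The set $\Sigma$ is countably $\HH$-rectifiable, and $\mu\lfloor\Sigma=q\,\HH\lfloor\Sigma$ with $q>0$. For $\HH$-a.e. $x_0\in\Sigma$ there is a unit vector $\nu$ such that every centered blow-up limit at $x_0$ has the form
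\begin{equation}\label{twoplane}
\alpha\langle x,\nu\rangle^++\bar\alpha\langle x,\nu\rangle^-,\qquad\alpha^{p_0-1}+\bar\alpha^{p_0-1}=q(x_0).
\end{equation}
\end{theo}

We need three lemmas. In the open set $\mathcal O=\{u>0,\ \nabla u\ne0\}$ the equation is locally uniformly elliptic, with Lipschitz dependence on $x$. So difference quotients give $u\in W^{2,2}_{\rm loc}(\mathcal O)$. In $\mathcal O$ we put
$$n=\frac{\nabla u}{|\nabla u|},\qquad a=|\nabla u|^{p-2}\big(I+(p-2)\,n\otimes n\big),$$
and we set $a=0$ elsewhere. Note that $a\nabla u=(p-1)A$. We shall use the identity
\begin{equation}\label{null}
\int\tr(DY\,DX)=\int\dv Y\,\dv X ,
\end{equation}
valid for $W^{1,2}$ vector fields when $X$ has compact support.

\begin{lemm}\label{bochner}
Let $\omega\ge0$ be Lipschitz, with compact support in $\{u>0\}$, and let $\kappa=\|f\|_\infty+\|\nabla p\|_\infty$. If $v$ is bounded and of class $W^{1,2}$ near $\supp\omega$, then
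\begin{equation}\label{B1}
\Big|\int\omega\,a\nabla v\cdot\nabla u+\int(p-1)\,v\,A\cdot\nabla\omega\Big|\le C\kappa\int|v|\,\omega .
\end{equation}
Next let $H\in C^2(\R^N)$, and assume that $H$ vanishes near $0$ or that $\supp\omega\subset\mathcal O$. Write $H',H''$ for its gradient and Hessian at $\nabla u$. Then, with $v=H(\nabla u)$ and $Q=\tr(a\,D^2u\,H''D^2u)$,
\begin{equation}\label{B2}
\Big|\int\omega\,Q+\int a\nabla v\cdot\nabla\omega\Big|\le C\kappa\int\big(\omega|H''D^2u|+|H'||\nabla\omega|\big).
\end{equation}
Here $C$ depends only on $N,p_{\min},p_{\max}$ and a bound for $|\nabla u|$. The same estimates hold for the rescaled functions $u_k$.
\end{lemm}

\begin{proof}
For \eqref{B1}, test the equation with $(p-1)v\omega$. For \eqref{B2}, apply \eqref{null} to $Y=A$ and $X=\omega H'$, which has compact support in $\mathcal O$. We have $\dv A=f$ and $DA=aD^2u+\log|\nabla u|\,A\otimes\nabla p$, and the last term is bounded by $C\kappa$. Finally, $\tr(aD^2u\,DX)=\omega Q+a\nabla v\cdot\nabla\omega$.
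\end{proof}

\begin{lemm}\label{square}
For every $\delta>0$ the measure $\vartheta_\delta=u|D^2u|^2\one_{\{u>0,\,|\nabla u|>\delta\}}\,dx$ is finite on compact subsets of $\Omega$.
\end{lemm}

\begin{proof}
Take $H(\xi)=((|\xi|-\delta/2)^+)^3$ and $\omega=m_t(u)\eta^2$, with $0\le\eta\in C_0^\infty(\Omega)$. Constants may depend on $\delta$ and $\eta$, but not on $t$. The function $H$ is convex, and $H'\otimes H'\le CH''$. Also $a$ is uniformly elliptic where $|\nabla u|\ge\delta/2$. Therefore
$$|\nabla v|^2+|H''D^2u|^2\le CQ,\qquad\text{and}\qquad|D^2u|^2\le CQ\ \text{ where }|\nabla u|>\delta .$$
By \eqref{B1} with the weight $\zeta(u/t)\eta^2$,
\begin{align*}
\int a\nabla v\cdot\nabla\omega&=\int m_t(u)\,a\nabla v\cdot\nabla\eta^2+\int\zeta(u/t)\eta^2a\nabla v\cdot\nabla u\\
&=O\Big(\Big(\int\omega Q\Big)^{1/2}\Big)-\int(p-1)v\eta^2\,d\mu_t+O(1).
\end{align*}
The measures $\mu_t$ are locally bounded. So \eqref{B2} gives $\int\omega Q\le C+C(\int\omega Q)^{1/2}$, and hence $\int\omega Q\le C$. Now let $t\to0$.
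\end{proof}

The next lemma produces a large piece of a Lipschitz graph inside $\Sigma$ from information at a single scale, on one side only.

\begin{lemm}\label{piece}
Let $u_k$ be a blow-up sequence whose limit equals $\alpha x_N$ in $\{x_N\ge0\}$, with $\alpha>0$. Assume that
$$S_k:=\int_{B_5\cap\{u_k>0,\,|\nabla u_k|>\alpha/2\}}u_k|D^2u_k|^2\longrightarrow0 .$$
Then, for large $k$, there is a compact subset $F_k\subset B_2$ of a Lipschitz graph such that $\HH(F_k)\ge\frac12|B_1'|$ and
$$u_k(x)=0,\qquad u_k(x+se_N)\ge\tfrac\alpha2s\qquad\text{for }x\in F_k,\ 0<s<1 .$$
\end{lemm}

\begin{proof}
We drop the index $k$ from $u_k$ and from the objects built from it. Constants are independent of $k$. Let $\mathcal C=\{|x'|\le4,\ |x_N|\le2\}$, let $\Lambda\ge\alpha$ be a common Lipschitz constant of the functions $u_k$ in $B_5$, and put
$$\delta=\frac{\alpha^2}{32\Lambda},\qquad h=\nabla u-\alpha e_N,\qquad Z=\mathcal C\setminus\{u>0,\ |h|<\delta\}.$$

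Step 1. The stopping graph. The set $Z$ is compact. If $\iota_k\to0$ slowly enough, then $Z\subset\{x_N\le\iota_k\}$, by the $C^1$ convergence in $\{x_N>0\}$. Moreover, every vertical segment of $\mathcal C$ meets $Z\cap\{x_N\ge-\iota_k\}$. Otherwise $u(x',0)\ge(\alpha-\delta)\iota_k$ for some $x'$, whereas $u_k(\cdot,0)\to0$ uniformly. Define
$$\phi(x')=\max_{y\in Z}\big(y_N-|x'-y'|\big),\qquad d(x')=u(x',\phi(x')),$$
and $G=\{x\in\mathcal C:x_N>\phi(x')\}$. Then $\phi$ is $1$-Lipschitz with $|\phi|\le\iota_k$, and $d$ is $2\Lambda$-Lipschitz with $\sup d\to0$. Since $G\cap Z=\emptyset$,
\begin{equation}\label{inG}
|h|<\delta\quad\text{and}\quad u(x)\ge d(x')+\tfrac\alpha2\big(x_N-\phi(x')\big)\qquad\text{in }G .
\end{equation}
Also $\int_G|h|^2\to0$. We take $F_k=\{(x',\phi(x')):|x'|\le1,\ d(x')=0\}$. It remains to prove that $|\{d>0\}\cap B_1'|\to0$.

Step 2. A covering. Let $x'\in B_1'$ with $d(x')>0$, let $x=(x',\phi(x'))$, and let $y\in Z$ attain the maximum that defines $\phi(x')$. Then $|x'-y'|\le2\iota_k$, and the segment from $x$ to $y$ lies on the graph of $\phi$. Integrating $\nabla u$ along small upward translates of this segment, we obtain
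$$u(y)-u(x)\ge(\alpha-\sqrt2\,\delta)|x'-y'|\ge\tfrac\alpha2|x'-y'| .$$
In particular $d(y')=u(y)>0$, and since $y\in Z$ we must have $|h(y)|\ge\delta$. Let $\mathcal Y$ be the set of all points $y$ obtained in this way. We have shown that
\begin{equation}\label{cover}
\{d>0\}\cap B_1'\subset\bigcup_{y\in\mathcal Y}B'_{3d(y')/\alpha}(y').
\end{equation}

Step 3. An estimate near the graph. For $\tau>0$ let $d_\tau=\max(d,\tau)$ and $G_\tau=G\cap\{d_\tau<u<2d_\tau\}$. Fix a smooth $\eta\ge0$, supported in the interior of $\mathcal C$, with $\eta=1$ on $\{|x'|\le3,\ |x_N|\le1\}$. We claim that
\begin{equation}\label{NS}
I_\tau:=\int_{G_\tau}\frac{\eta\,|h|^2}{d_\tau}\longrightarrow0\quad\text{as }k\to\infty,\text{ uniformly in }\tau .
\end{equation}
Let $\psi=\eta\,\zeta(u/d_\tau)\one_G$. Since $u\le d_\tau$ on the graph, $\psi$ is Lipschitz. On its support $u\ge\tau$ and $|h|\le\delta$, so the support is a compact subset of $\mathcal O$. In $G$,
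$$\nabla\psi=\zeta(u/d_\tau)\nabla\eta+\frac\eta{d_\tau}\Big(\nabla u-\frac u{d_\tau}\nabla d_\tau\Big)\one_{G_\tau},$$
and so $u|\nabla\psi|\le C(u+\eta\one_{G_\tau})$. The vector $\nabla d_\tau$ is horizontal, which gives $|\nabla u\cdot\nabla d_\tau|\le2\Lambda\delta$. Thus, in $G_\tau$,
$$A\cdot\Big(\nabla u-\frac u{d_\tau}\nabla d_\tau\Big)\ge|\nabla u|^{p-2}\big((\alpha-\delta)^2-4\Lambda\delta\big)\ge c>0 .$$
Now take $H(\xi)=|\xi-\alpha e_N|^2$, so that $v=|h|^2$. Use \eqref{B2} with $\omega=u\psi$ and \eqref{B1} with $\omega=\psi$. Since $\kappa\le Cr_k$, we get
$$\int(p-1)|h|^2A\cdot\nabla\psi=\int u\psi\,Q+\int u\,a\nabla v\cdot\nabla\psi+O\big(r_k(1+S_k^{1/2})\big).$$
The left side is at least $cI_\tau-C\int_G|h|^2$. On the right, $Q\le C|D^2u|^2$ and $|\nabla v|\le2|h||D^2u|$. Since $d_\tau<u$ in $G_\tau$, we also have $\int_{G_\tau}\eta|h||D^2u|\le C(I_\tau S_k)^{1/2}$. Therefore
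$$cI_\tau\le C\Big(\int_G|h|^2+S_k+S_k^{1/2}+(I_\tau S_k)^{1/2}+r_k\Big).$$
As $I_\tau$ is finite, \eqref{NS} follows.

Step 4. Conclusion. Let $y\in\mathcal Y$ and $s=d(y')=u(y)$. Then $u>0$ in $B_{s/\Lambda}(y)$. Theorem \ref{fan}, applied to $u(y+s\,\cdot)/s$, gives $c_1\in(0,\frac1{8\Lambda}]$, independent of $y$ and $k$, such that $|h|\ge\delta/2$ in $B_{c_1s}(y)$. In this ball $\eta=1$, and both $u$ and $d$ lie between $\frac34s$ and $\frac54s$. So, by \eqref{inG}, $G\cap B_{c_1s}(y)\subset G_\tau$ when $\tau\le s/2$. Since $G$ contains a vertical cone of fixed aperture with vertex $y$,
$$\int_{G_\tau\cap B_{c_1s}(y)}\frac{\eta|h|^2}{d_\tau}\ge cs^{N-1}\qquad\text{for }\tau\le s/2 .$$
By Vitali's lemma, choose disjoint balls in \eqref{cover}, with centers $y_i'$, whose fivefold dilates cover the union. The balls $B_{c_1d(y_i')}(y_i)$ are disjoint too. Summing over finitely many $i$, with $\tau$ small, and then exhausting the family, we find
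$$|\{d>0\}\cap B_1'|\le C\sum_id(y_i')^{N-1}\le C\sup_{\tau>0}I_\tau\longrightarrow0 .$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rect}]
Write $\Sigma=\bigcup_j\Sigma_j$, where
$$\Sigma_j=\Big\{x\in\Gamma:\limsup_{y\to x}\frac{u(y)}{|y-x|}>\frac1j\Big\}.$$
By Lemma \ref{mass}(a) and Theorem \ref{gmt}(1), $\HH\lfloor\Sigma_j\le C_j\mu$ locally. Thus $\Sigma_j$ has locally finite $\HH$ measure. Together with Lemma \ref{limit}(1), this gives $\mu\lfloor\Sigma=q\,\HH\lfloor\Sigma$ with $q>0$.

Since $\vartheta_\delta(\Gamma)=0$, Lemma \ref{square} and Theorem \ref{gmt}(2) show that $\HH$-a.e. $x_0\in\Gamma$ satisfies
\begin{equation}\label{good}
\lim_{r\to0}r^{1-N}\vartheta_\delta(B_r(x_0))=0\quad\text{for every }\delta>0 .
\end{equation}
Let $u_k\to U$ be a centered blow-up sequence at such a point. By scaling,
$$\int_{B_R\cap\{u_k>0,\,|\nabla u_k|>\delta\}}u_k|D^2u_k|^2=r_k^{1-N}\vartheta_\delta(B_{Rr_k}(x_0))\to0\quad\text{for all }R,\delta>0 .$$
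So $\nabla U$ is locally constant in $\{U>0,\ \nabla U\ne0\}$. Since $U(0)=0$, each component of $\{U>0\}$ has a nonempty boundary, and so contains a point where $\nabla U=\xi\ne0$. The set $\{\nabla U=\xi\}$ is open and closed in that component. By Remark \ref{half}, \emph{every component of $\{U>0\}$ is a half-space on which $U$ is affine.}

Suppose now that some $\Sigma_j$ contains a purely unrectifiable Borel set $P$ with $\HH(P)>0$. By Theorem \ref{gmt}(2) we can choose $x_0\in P$ that satisfies \eqref{good} and
\begin{equation}\label{thin}
\HH\big((\Sigma_m\setminus P)\cap B_r(x_0)\big)=o(r^{N-1})\quad\text{for every }m .
\end{equation}
Since $x_0\in\Sigma$, some centered blow-up limit is not zero. It is affine, with slope $\alpha>0$, on a half-space, and vanishes on its boundary. After a rotation and a shift of the centers by $O(r_k)$, Lemma \ref{piece} applies. Fix $m>2/\alpha$. Scaling back, we obtain subsets of $\Sigma_m\cap B_{Cr_k}(x_0)$ that lie on Lipschitz graphs and have measure at least $cr_k^{N-1}$. They meet $P$ in null sets, which contradicts \eqref{thin}. Hence $\Sigma$ is countably $\HH$-rectifiable.

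Finally, apply Theorem \ref{gmt}(3) to $\mu\lfloor\Sigma_j$ and Theorem \ref{gmt}(2) to $\mu\lfloor(\Omega\setminus\Sigma_j)$. For $\HH$-a.e. $x_0\in\Sigma_j$ we find $\nu$ such that every centered blow-up limit satisfies $\Delta_{p_0}U=q(x_0)\HH\lfloor\nu^\perp$. On the other hand, a half-space on which $U$ has slope $\alpha$ contributes to $\Delta_{p_0}U$ the measure $\alpha^{p_0-1}\HH$ on its boundary. So every component of $\{U>0\}$ is bounded by $\nu^\perp$, and \eqref{twoplane} follows.
\end{proof}

\section{Degenerate points}

Here we show that degenerate points carry no mass when the exponent is at least the dimension.

\begin{theo}\label{degen}
If $p(x)\ge N$ in an open set $V\subset\Omega$, then $\mu(\Gd\cap V)=0$.
\end{theo}

We may assume that $V\subset\subset\Omega$. In $\mathcal O$ we put $\ell=\log|\nabla u|^{p(x)}$. The first lemma is an inhomogeneous form of the subsolution property used in \cite{LNV,ALV}.

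\begin{lemm}\label{logsub}
There is $C$ such that, for every bounded $\psi\ge0$ of class $W^{1,2}$ with compact support in $\mathcal O\cap V$,
\begin{equation}\label{sub}
\int a\nabla\ell\cdot\nabla\psi\le C\int\Big(\frac{|\nabla\psi|}{|\nabla u|}+\frac{\psi|\nabla\ell|}{|\nabla u|}+\frac\psi{|\nabla u|^p}\Big).
\end{equation}
\end{lemm}

\begin{proof}
Let $g=\log|\nabla u|$ and $\varrho=|\nabla u|^{1-p}$. Since $\nabla u$ is bounded, $1+|g|\le C\varrho$. With $\Pi=I-n\otimes n$, put
$$\mathsf S=\frac{\Pi\,D^2u\,\Pi}{|\nabla u|},\qquad\mathsf h=\dv n=\tr\mathsf S,\qquad\mathsf k=(Dn)n=\Pi\nabla g,\qquad Y=\mathsf k-\mathsf h\,n .$$
The equation $\dv(|\nabla u|^{p-1}n)=f$ gives $\mathsf h=-(p-1)\,n\cdot\nabla g+O(\varrho)$. Hence
\begin{equation}\label{Y}
pY=\big(I+(p-2)n\otimes n\big)\nabla\ell+O(\varrho),\qquad\nabla g\cdot Y=|\mathsf k|^2+\frac{\mathsf h^2}{p-1}+O(\varrho|Y|).
\end{equation}
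Identity \eqref{null} for the fields $n$ and $\omega n$ reads $\int\omega(|\mathsf S|^2-\mathsf h^2)+\int Y\cdot\nabla\omega=0$. We take $\omega=p|\nabla u|^{p-2}\psi$, for which
$$\nabla\omega=p|\nabla u|^{p-2}\big(\nabla\psi+(p-2)\psi\nabla g+O(\varrho\psi)\big).$$
By \eqref{Y} we obtain
$$\int p|\nabla u|^{p-2}Y\cdot\nabla\psi+\int\omega\Big(|\mathsf S|^2-\frac{\mathsf h^2}{p-1}+(p-2)|\mathsf k|^2\Big)\le C\int\omega\varrho|Y| .$$
The second integral is nonnegative, because $\mathsf h^2\le(N-1)|\mathsf S|^2$ and $p\ge N\ge2$. The first formula in \eqref{Y} now gives \eqref{sub}.
\end{proof}

\begin{lemm}\label{entropy}
For every compact $K\subset V$,
$$\lim_{\delta\to0}\ \limsup_{t\to0}\ \mu_t\big(K\cap\{|\nabla u|<\delta\}\big)=0 .$$
\end{lemm}

\begin{proof}
Let $z=\log u$ in $V^+=V\cap\{u>0\}$, and let $s_0>0$ be an upper bound for $z$ and $\ell$ there.

Step 1. Choice of a weight. By dominated convergence there are $\gamma_j\in(0,2^{-j}]$ with $\int_{V^+}(1-e^{\gamma_j(z-s_0)})\le2^{-j}$. For $s\le s_0$ let
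$$G(s)=-\Big(1+\sum_{j\ge1}\big(1-e^{\gamma_j(s-s_0)}\big)\Big)^{1/2}.$$
Then $G$ is negative and increasing, $G(-\infty)=-\infty$, $G'$ and $G''$ are bounded, and $G(z)\in L^1(V^+)$. Since $G^2$ is concave, $(G')^2\le|G|\,G''$.

Fix a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,0]$ and $\Phi'=1$ on $[2,\infty)$. Set
$$F(\ell,z)=G\big(z+\Phi(\ell-z)\big).$$
This function is convex, and its first and second derivatives are bounded. Moreover $F_\ell\ge0$ and
\begin{equation}\label{F}
F_\ell^2\le|F|\,F_{\ell\ell},\qquad F_{\ell z}^2\le F_{\ell\ell}F_{zz}.
\end{equation}
We evaluate $F$ and its derivatives at $(\ell(x),z(x))$. Then
\begin{equation}\label{supp}
\begin{aligned}
F_\ell=F_{\ell\ell}=F_{\ell z}=0&\quad\text{where }|\nabla u|^p\le u,\\
F_z=F_{zz}=0&\quad\text{where }|\nabla u|^p\ge e^2u .
\end{aligned}
\end{equation}
Let $v=F(\ell,z)$, extended by $G(z)$ where $\nabla u=0$. It is continuous and belongs to $W^{1,2}_{\rm loc}(V^+)$. Since $|v|\le|G(z)|$, it is integrable in $V^+$.

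Step 2. The estimate. Let $\eta\in C_0^\infty(V)$, with $0\le\eta\le1$ and $\eta=1$ on $K$. Let $\omega=m_t(u)\eta^2$, so that $\omega\le u$ and $|\nabla\omega|\le|\nabla u|+Cu$. By \eqref{supp}, $\psi=\omega F_\ell$ is admissible in \eqref{sub}, and
$$\nabla\psi=\omega F_{\ell\ell}\nabla\ell+\frac\omega uF_{\ell z}\nabla u+m_t(u)F_\ell\nabla\eta^2+\zeta(u/t)\eta^2F_\ell\nabla u .$$
Let $J=\int\omega F_{\ell\ell}|\nabla u|^{p-2}|\nabla\ell|^2$, which is finite. Constants below do not depend on $t$.

On the support of $\psi$ we have $\omega\le u\le|\nabla u|^p\le C|\nabla u|$. So the right side of \eqref{sub} is at most
$$C+C\int\frac{\omega(F_{\ell\ell}+F_\ell)|\nabla\ell|}{|\nabla u|}\le C+CJ^{1/2}\Big(\int_{V^+}(1+|v|)\Big)^{1/2}\le C+CJ^{1/2},$$
by \eqref{F} and the Cauchy--Schwarz inequality.

On the left side of \eqref{sub} we treat the four terms of $\nabla\psi$ in turn. The first contributes at least $J$. By \eqref{F} and \eqref{supp}, the contributions of the second and third are bounded in absolute value by
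$$CJ^{1/2}\Big(\int_{V^+}F_{zz}\frac{|\nabla u|^p}u\Big)^{1/2}+CJ^{1/2}\Big(\int_{V^+}|v|\Big)^{1/2}\le CJ^{1/2}.$$
For the fourth we use $F_\ell\nabla\ell=\nabla v-F_z\nabla u/u$, then \eqref{supp} and \eqref{B1}. Its contribution is
$$\int\zeta(u/t)\eta^2\Big(a\nabla v\cdot\nabla u-(p-1)F_z\frac{|\nabla u|^p}u\Big)=\int(p-1)|v|\eta^2\,d\mu_t+O(1).$$
Altogether, $J+\int|v|\eta^2d\mu_t\le C+CJ^{1/2}$, and so $\int_K|v|\,d\mu_t\le C$.

If $u<2t<\delta<1$ and $|\nabla u|<\delta$, then $z+\Phi(\ell-z)\le\max(z,\ell)\le\log\delta$. Hence $\mu_t(K\cap\{|\nabla u|<\delta\})\le C/|G(\log\delta)|$ for $t<\delta/2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degen}]
By Egorov's theorem it suffices to show that $\mu(K)=0$ for each compact $K\subset\Gd\cap V$ on which $r^{-1}\sup_{B_r(x)}u\to0$ uniformly. Let $K_s=\{\dist(\cdot,K)<s\}$, with $s$ so small that $K_{2s}$ lies in a fixed compact set $K'\subset V$. Given $\delta>0$, let $R$ be the constant of Lemma \ref{mass} for $K'$ and $\delta$.

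Take a maximal $Rt$-separated subset $\{y_i\}$ of $X_t=K_s\cap\{t<u<2t,\ |\nabla u|\ge\delta\}$. The balls $B_{Rt}(y_i)$ cover $X_t$ and have bounded overlap. For small $t$ they lie in $K_{2s}$. They also miss $K$ for small $t$, because $u(y_i)>t$. By Lemma \ref{mass}(b),
$$\mu_t(X_t)\le\sum_iCR^Nt^{N-1}\le C_\delta\sum_i\mu(B_{Rt}(y_i))\le C_\delta\,\mu(K_{2s}\setminus K).$$
Since $K_s$ is open and $\mu_t\rightharpoonup\mu$,
$$\mu(K)\le\liminf_{t\to0}\mu_t(K_s)\le\limsup_{t\to0}\mu_t\big(K'\cap\{|\nabla u|<\delta\}\big)+C_\delta\,\mu(K_{2s}\setminus K).$$
Let $s\to0$, and then let $\delta\to0$ using Lemma \ref{entropy}.
\end{proof}

\begin{rema}
The proofs of Theorems \ref{rect} and \ref{degen} involve neither $\uep$ nor $\chi$. These theorems hold for every locally Lipschitz $u\ge0$ with $\Delta_{p(x)}u=f$ in $\{u>0\}$, where $p$ and $f$ satisfy our standing bounds.
\end{rema}

\section{Limit functions and the free boundary problem $P(f,p,\lambda^*)$}

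We now collect the results of the previous sections.

\begin{theo}\label{main}
Let $u$ be any limit function of $P_\ep(\fep,p_\ep)$. Then:
\begin{enumerate}
\item $\limsup_{x\to x_0,\,u(x)>0}|\nabla u(x)|\le\lambda^*(x_0)$ at every $x_0\in\Gamma$.
\item $\HH\big(\Gamma\setminus(\Gr\cup\Gw\cup\Gd)\big)=0$.
\item $\Gr$ is open in $\Gamma$ and is a $C^{1,\gamma}$ hypersurface, with locally finite $\HH$ measure in $\Omega$. From the positive side, $u$ is $C^1$ up to $\Gr$ and $|\nabla u|=\lambda^*$ there.
\item $\Gw$ is countably $\HH$-rectifiable, and $0<\theta\le\lambda^*$ on $\Gw$.
\item Formula \eqref{repr} holds with $\mu_0=\mu\lfloor\Gd$. The measure $\mu_0$ vanishes on every set of $\sigma$-finite $\HH$ measure.
\item $\mu_0=0$ in every open set where $p(x)\ge N$.
\end{enumerate}
\end{theo}

\begin{proof}
Part (1) is Theorem \ref{grad}, and it implies $\theta\le\lambda^*$. Since $\Gw\subset\Sigma$, part (4) follows from Theorem \ref{rect}.

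Let $x_0\in\Sigma$ be a point where \eqref{twoplane} holds. If $\alpha\bar\alpha=0$ for one centered blow-up limit, then $x_0\in\Gr$ by Theorem \ref{regular}. Otherwise, Proposition \ref{planes} gives $\alpha=\bar\alpha=(q(x_0)/2)^{1/(p_0-1)}$ for all of them. The blow-up limit is then unique, and $x_0\in\Gw$. This proves (2).

The same argument shows that $q=(\lambda^*)^{p-1}$ a.e. on $\Gr$ and $q=2\theta^{p-1}$ a.e. on $\Gw$. This gives \eqref{repr} and the local finiteness of $\HH\lfloor\Gr$. The rest of (3) is Theorem \ref{regular}.

At $x_0\in\Gd$ all centered blow-up limits vanish, so $\mu(B_r(x_0))=o(r^{N-1})$ by Lemma \ref{blow}(1). Theorem \ref{gmt}(1) then completes the proof of (5). Part (6) is Theorem \ref{degen}.
\end{proof}

We recall the notion of weak solution from \cite[Definition 6.1]{LW2}. The Sobolev condition is read locally, since all the estimates are interior ones.

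\begin{defi}\label{defweak}
A continuous function $u\ge0$ is a \emph{weak solution} of $P(f,p,\lambda^*)$ if:
\begin{enumerate}
\item $u\in W^{1,p(\cdot)}_{\rm loc}(\Omega)$ and $\Delta_{p(x)}u=f$ in $\{u>0\}$.
\item $cr\le\sup_{B_r(x)}u\le Cr$ for $x\in\Gamma$ and $r\le r_0$, with positive constants $c,C,r_0$ that are locally uniform in $x$.
\item At $\HH$-a.e. $x_0\in\Gamma$ where $\{u>0\}$ has a measure theoretic exterior normal $\nu$, one has $u(x)=\lambda^*(x_0)\langle x-x_0,\nu\rangle^-+o(|x-x_0|)$.
\item The bound in Theorem \ref{main}(1) holds. Moreover, if a ball $B\subset\{u=0\}$ touches $\Gamma$ at $x_0$, then $\limsup_{x\to x_0,\,u(x)>0}u(x)/\dist(x,B)\ge\lambda^*(x_0)$.
\end{enumerate}
We say that $u$ is \emph{locally uniformly nondegenerate} if the lower bound in (2) holds.
\end{defi}

\begin{theo}\label{weak}
A limit function is a weak solution of $P(f,p,\lambda^*)$ if and only if it is locally uniformly nondegenerate. In that case \eqref{repr} holds with $\mu_0=0$.
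\end{theo}

\begin{proof}
Necessity is part of the definition. Conversely, assume nondegeneracy. Then $\Gd=\emptyset$, and conditions (1) and (2) follow from Theorem \ref{known}(1). At points of $\Gw$ the set $\{u>0\}$ has density one, so it has no measure theoretic normal. By Theorem \ref{main}(2), $\HH$-almost every point with such a normal lies in $\Gr$, which gives (3). Condition (4) follows from Theorem \ref{grad} and Theorem \ref{known}(3).
\end{proof}

\begin{rema}\label{examples}
Neither $\Gw$ nor $\Gd$ can be left out of Theorem \ref{main}. The following examples, in a bounded $\Omega$, are of a type familiar for $p=2$.

Let $p$ be constant, $\fep=0$ and $s\in(0,1)$. Let $w$ be the even solution of $\frac{p-1}p|w'|^p=\mathcal B(w)-\mathcal B(s)$ with $w(0)=s$ and $w>s$ elsewhere. Then $\uep=\ep w(x_N/\ep)$ solves $P_\ep(0,p)$ and converges to $\theta|x_N|$, where $\frac{p-1}p\theta^p=M-\mathcal B(s)$. So every $\theta\in(0,\lambda^*)$ occurs. These limits are covered by Theorem \ref{weak}, and they satisfy neither (D) nor (L).

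Next let $p\equiv2$, and let $u\ge0$ be any smooth function on $\R^N$. Then $\uep=u+\ep$ solves $P_\ep(\Delta u,2)$. Hence $\Gamma=\Gd$ can be any compact nowhere dense subset of $\Omega$, including one of positive Lebesgue measure.
\end{rema}

\appendix
\section{}

We state here the known results used above. The numbering of \cite{LW2} is that of the arXiv version.

\begin{theo}[Lederman and Wolanski \cite{LW2}]\label{known}
Under the assumptions of Section 1.1 the following hold.
\begin{enumerate}
\item {\rm(Theorem 2.1 and Lemma 3.1.)} For small $\ep$, the gradients $\nabla\uep$ are locally bounded independently of $\ep$. Every sequence $\ep\to0$ has a subsequence that defines a limit function $u$. This function is locally Lipschitz and satisfies $\Delta_{p(x)}u=f$ in $\{u>0\}$.
\item {\rm(Proof of Proposition 4.1.)} For $\psi\in C_0^\infty(\Omega)$ and $1\le i\le N$,
\begin{multline}\label{inner}
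\int|\nabla\uep|^{p_\ep-2}\uep_{x_i}\nabla\uep\cdot\nabla\psi-\int\Big(\frac{|\nabla\uep|^{p_\ep}}{p_\ep}+\mathcal B_\ep(\uep)\Big)\psi_{x_i}\\
=\int\Big[\frac{|\nabla\uep|^{p_\ep}}{p_\ep}\Big(\log|\nabla\uep|-\frac1{p_\ep}\Big)(p_\ep)_{x_i}-\fep\uep_{x_i}\Big]\psi .
\end{multline}
\item {\rm(Theorem 5.2.)} If a limit function $u$ is uniformly nondegenerate on $\Gamma$ near $x_0\in\Gamma$, and a ball $B\subset\{u=0\}$ touches $x_0$, then $\limsup_{x\to x_0,\,u(x)>0}u(x)/\dist(x,B)=\lambda^*(x_0)$.
\end{enumerate}
None of these statements requires {\rm(D)} or {\rm(L)}.
\end{theo}

\begin{theo}[{\cite[Theorem 1.1]{Fan}}]\label{fan}
A bounded solution of $\Delta_{p(x)}w=g$, with $p$ Lipschitz and $g$ bounded, is locally $C^{1,\alpha}$. The exponent and the interior estimate depend only on $N$, $p_{\min}$, $p_{\max}$, bounds for $\nabla p$, $g$ and $w$, and the distance to the boundary.
\end{theo}

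\begin{lemm}[{\cite{DPS}; see \cite[Lemma A.1]{LW2}}]\label{develop}
Let $U\ge0$ be Lipschitz in $\overline{B_1^+}$, with $\Delta_{p_0}U=0$ in $\{U>0\}$ and $U=0$ on $\{x_N=0\}$. Then $U(x)=\alpha x_N+o(|x|)$ in $B_1^+$ for some $\alpha\ge0$.
\end{lemm}

For $\varphi\in C^2$ with $\nabla\varphi\ne0$ we have, almost everywhere,
\begin{equation}\label{nondiv}
\Delta_{p(x)}\varphi=|\nabla\varphi|^{p-2}\Big(\Delta\varphi+(p-2)\frac{\langle D^2\varphi\nabla\varphi,\nabla\varphi\rangle}{|\nabla\varphi|^2}+\log|\nabla\varphi|\,\nabla p\cdot\nabla\varphi\Big).
\end{equation}

\begin{lemm}\label{touch}
Let $w$ be a continuous solution of $\Delta_{p(x)}w=g\in L^\infty$ near $y$. Let $\varphi\in C^2$ with $\nabla\varphi(y)\ne0$, and let $c>0$. If $\Delta_{p(x)}\varphi\ge g+c$ a.e. near $y$, then $w-\varphi$ has no local minimum at $y$. If $\Delta_{p(x)}\varphi\le g-c$ a.e. near $y$, then it has no local maximum at $y$.
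\end{lemm}

\begin{proof}
Suppose that $\varphi\le w$ in a small ball $\overline{B_r(y)}$, with equality at $y$. By \eqref{nondiv}, $\tilde\varphi=\varphi+\tau(r^2-|x-y|^2)$ satisfies $\Delta_{p(x)}\tilde\varphi\ge g$ in $B_r(y)$ for small $\tau>0$. The weak comparison principle gives $\tilde\varphi\le w$, which fails at $y$. The other case is symmetric.
\end{proof}

\begin{theo}[{\cite[Theorems 2.56 and 2.83]{AFP}}]\label{gmt}
Let $\vartheta$ be a nonnegative Radon measure in $\Omega$, let $S$ be a Borel set, and put $\Theta(x)=\limsup_{r\to0}r^{1-N}\vartheta(B_r(x))$.
\begin{enumerate}
\item If $\Theta\ge t>0$ on $S$, then $\vartheta(S)\ge c_Nt\,\HH(S)$. If $\Theta\le t$ on $S$, with $t>0$, then $\vartheta(S)\le C_Nt\,\HH(S)$.
\item If $\vartheta(S)=0$, then $\Theta=0$ at $\HH$-a.e. point of $S$.
\item If $\vartheta=q\,\HH\lfloor S$ with $S$ countably $\HH$-rectifiable, then for $\vartheta$-a.e. $x$ there is a unit vector $\nu$ such that $r^{1-N}\vartheta(x+r\,\cdot)\rightharpoonup q(x)\HH\lfloor\nu^\perp$ as $r\to0$.
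\end{enumerate}
\end{theo}

\end{document}
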